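# The gravitomagnetic field of Mars from a single orbiter, without a gravity model

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lense-Thirring drift of a low Mars orbiter, 0.6 m per year, is masked by errors in the Newtonian precession. A test has therefore been thought to need two probes and a gravity model. We show that one orbiter suffices in principle. On a non-resonant quasi-periodic orbit, an exact relation between the frequencies and amplitudes of the motion gives the gravitomagnetic field. Newtonian harmonics of every degree and order, static or quasi-periodic, cancel to all orders of perturbation theory. Radiation pressure and drag on a sphere cancel to first order. We also find the part of the relativistic displacement that no zonal field can imitate. It is 4.2 μm for a circular orbit like that of Mars Global Surveyor (MGS), and our observable retains at least 92% of it. In an idealised geometry, five years of millimetre ranging would give a statistical error of 3.6%. Sun-synchronous orbits, including that of MGS, are a true exception. No new measurement is reported.

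## 1 Introduction

We show how the trajectory of one spacecraft determines the gravitomagnetic field of Mars when the Newtonian field is unknown.

A one-orbiter test was claimed by Iorio (2006). He compared the mean cross-track orbit overlap difference of MGS, 1.6 m (Konopliv et al. 2006), with a mean relativistic shift of 1.5 m, and quoted agreement to 6%. Krogh (2007) objected that overlaps compare arcs a few days long and do not measure an accumulated drift. Sindoni et al. (2007) estimated errors of 2140% from the first five even zonal harmonics, 200% from $GM$ and 675% from radiation pressure. A reply is given in Iorio (2010). We agree with the critics. What we improve is the test itself, and we do not supply a measurement to replace the 6% figure.

The established remedy combines the secular rates of several satellites (Van Patten and Everitt 1976; Ciufolini 1986, 1996). Around the Earth it has reached a reported accuracy near 0.1%, with two satellites and GRACE data (Ciufolini et al. 2026). For Mars, Iorio (2009) judged a test with the node of one probe unfeasible. He proposed two high probes, with a zonal bias of about 1% or less that depends on the gravity model. Non-gravitational forces were not treated. The observable below uses one probe and has no Newtonian gravitational bias, but it demands much more precise tracking.

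Our tools are classical. They are the circulation invariant of Kelvin and Poincaré (Poincaré 1899), its consequence for quasi-periodic motions (Herman 1989), and Runge approximation as used in geodesy (Krarup 1969). Gravitomagnetic flux appears in a conserved circulation in DeWitt (1966). Variations within an orbit have been used to separate Newtonian from Schwarzschild precession (Park et al. 2017; Heißel et al. 2022), whereas Piran et al. (2026) rely mainly on several stars to isolate frame dragging. To our knowledge, the observable and its optimality bound are new.

## 2 The Lense-Thirring effect on a single orbit

Take non-rotating axes centred on Mars, with $\hat{\mathbf z}$ along its spin $S$. The Lagrangian per unit mass is

$$
\mathcal L=\tfrac12v^2+U(\mathbf x,t)-\mu\,\mathbf A\cdot\mathbf v,\qquad 
\mathbf A=\frac{2GS}{c^2r^3}\,\hat{\mathbf z}\times\mathbf x ,\tag{1}
$$

where $\mu=1$ in general relativity. The node of a circular orbit of radius $a$ precesses at the rate $\mu\lambda$, with $\lambda=2GS/(c^2a^3)$ (Lense and Thirring 1918). For mean motion $n$ and inclination $i$, put

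$$
s=\sin i,\qquad \gamma=\cos i,\qquad \varepsilon=\lambda/n,\qquad \ell=a\varepsilon .
$$

### 2.1 An exact law

We make the following assumption.

**(Q)** The potential is a smooth function of $\mathbf x$ and of finitely many uniformly increasing angles $\phi$, such as the rotation angle of Mars and the mean longitudes of the Sun and the moons. The orbit is $\mathbf x(t)=\mathbf X(\Omega,u,\mathcal M,\phi)$, where $\mathbf X$ is of class $C^2$ and $2\pi$-periodic in each angle. The mean node $\Omega$, mean argument of latitude $u$ and mean anomaly $\mathcal M$ change uniformly. The rates of all the angles are rationally independent. If $\mathbf X$ does not depend on $\mathcal M$, that angle is omitted.

This is the form of solution used in analytical satellite theory away from resonances. We do not prove that a given Mars orbit has it. Nothing is assumed about the size or the multipole content of $U$.

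Let $D$ be the time derivative, acting on functions of the angles, and let $\mathbf V=D\mathbf X$. Varying $\Omega$ alone traces a closed loop around the planet. Up to a factor $2\pi$, the circulation around it and the gravitomagnetic flux through it are

$$
\Gamma=\frac1{2\pi}\int_0^{2\pi}\mathbf V\cdot\partial_\Omega\mathbf X\,d\Omega,\qquad
\Phi=\frac1{2\pi}\int_0^{2\pi}\mathbf A(\mathbf X)\cdot\partial_\Omega\mathbf X\,d\Omega .\tag{2}
$$

**Result 1.** *Under* (Q), *whatever the potential $U$,*

$$
\Gamma=\mu\,\Phi+\text{constant}.\tag{3}
$$

*Hence the trajectory determines $\mu$ whenever $\Phi$ is not constant.*

*Proof.* By Kronecker's theorem the angles fill their torus densely. By continuity, the equation of motion $D\mathbf P=\partial\mathcal L/\partial\mathbf x$, with $\mathbf P=\mathbf V-\mu\mathbf A$, holds on the whole torus. Since $\partial_\Omega$ commutes with $D$ and leaves $\phi$ fixed,

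$$
D(\mathbf P\cdot\partial_\Omega\mathbf X)
=\frac{\partial\mathcal L}{\partial\mathbf x}\cdot\partial_\Omega\mathbf X+\frac{\partial\mathcal L}{\partial\mathbf v}\cdot\partial_\Omega\mathbf V
=\partial_\Omega\big[\mathcal L(\mathbf X,\mathbf V,\phi)\big].
$$

Integration over $\Omega$ removes the right side and leaves $D(\Gamma-\mu\Phi)=0$. A continuous function that is constant along a dense trajectory is constant. ∎

On a precessing Keplerian ellipse, $\partial_\Omega\mathbf X=\hat{\mathbf z}\times\mathbf X$. Then $\Phi=2GS\rho^2/(c^2r^3)$, where $\rho$ is the distance from the axis. This is constant only for a circular equatorial orbit, and non-constancy survives small $C^1$ changes of $\mathbf X$.

One spacecraft does not occupy the loop at any instant, but its spectrum determines the loop. Write $\mathbf x(t)=\sum_j\mathbf X_je^{\mathrm if_jt}$, where $j$ lists the integers multiplying the angles, and take $u=0$ at $t=0$. Let $m_j$ be the integer multiplying $\Omega$. Let $j'$ be $j$ with the integer multiplying $u$ raised by two, and put $\nu=\dot u$.

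By Parseval's identity, the coefficient of $e^{2\mathrm iu}$ in $\Gamma$ is $\sum m_jf_j\overline{\mathbf X}_j\cdot\mathbf X_{j'}$. Relabelling $j\to-j'$ gives the same sum with $f_j+2\nu$ in place of $f_j$. Averaging the two forms, we obtain

$$
\boxed{\;\mu=\frac1{\Phi_2}\sum_j m_j\,(f_j+\nu)\,\overline{\mathbf X}_j\cdot\mathbf X_{j'}\;}\tag{4}
$$

Here $\Phi_2$ is the coefficient of $e^{2\mathrm iu}$ in $\Phi$. It is computed from $\mathbf X$, and is close to $\lambda a^2s^2/4$ for a nearly circular orbit. Neither $GM$ nor any harmonic coefficient or Love number appears in (4).

The proof holds for any Lagrangian. The other post-Newtonian terms, including geodetic precession, are therefore included by adding their known contribution to $\mathbf V$ in (2). The potential then re-enters through the factor $1+3U/c^2$. On a low Mars orbit, an error $\delta U$ changes $\mu$ by an amount of order $130\,|\gamma|\,\delta U/(s^2U)$. For $\delta U/U=10^{-6}$ and high inclination this is below $10^{-4}$.

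### 2.2 Nearly circular orbits

To see how the cancellation works, linearise about a circular orbit in units $a=n=1$. The radial, along-track and cross-track shifts $\mathbf y=(\xi,\eta,\zeta)$ obey Hill's equations,

$$
\xi''-2\eta'-3\xi=f_R,\qquad \eta''+2\xi'=f_T,\qquad \zeta''+\zeta=f_N,\tag{5}
$$

with primes denoting $d/du$. The shift of the axial angular momentum, and its rate, are

$$
H[\mathbf y]=\gamma(2\xi+\eta')-s(\zeta\sin u+\zeta'\cos u),\qquad H'=\gamma f_T-s\cos u\,f_N .\tag{6}
$$

Let $p$ be the sine of the latitude, so that $p=s\sin u$ on the orbit. A zonal potential $V(r,p)$ and the gravitomagnetic field exert the forces

$$
\mathbf f^{V}=(V_r,\ s\cos u\,V_p,\ \gamma V_p),\qquad 
\mu\mathbf f^{\rm LT}=\mu\varepsilon\,(\gamma,\ 0,\ 2s\sin u).\tag{7}
$$

The first contributes nothing to $H'$, so

$$
H=\tfrac12\mu\varepsilon s^2\cos2u+\text{constant}.\tag{8}
$$

A node drift contributes $-(\dot\Omega/n)\,s\,u\cos u$ to $\zeta$. Let $R_2\cos2u$, $T_2\sin2u$ and $N_3\sin3u$ be the indicated harmonics of the three dimensional shifts. The $\cos2u$ term of (8) gives

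$$
\mu\lambda=\dot\Omega+\frac{4n}{as^2}\Big[\gamma\,(R_2+T_2)-s\,N_3\Big].\tag{9}
$$

The first term is the drift sought in Iorio (2006). The second measures the Newtonian part of that drift from the shape of the same orbit, and subtracts it.

As a check, take the quadrupole alone and put $J=J_2(R_M/a)^2$, with $R_M$ the radius of Mars. Equations (5) give

$$
R_2=\tfrac14aJs^2,\qquad T_2=\tfrac18aJs^2,\qquad N_3=0,\qquad \dot\Omega=-\tfrac32nJ\gamma,\tag{10}
$$

and the right side of (9) vanishes. Terms of order $J_2^2$ far exceed $\varepsilon$, so a complete trajectory must be analysed with (4). Equation (9) describes small residuals.

### 2.3 Non-gravitational forces

Let $h=\hat{\mathbf z}\cdot(\mathbf x\times\mathbf v)$ and $\Phi=2GS\rho^2/(c^2r^3)$. Let $\tau$ be the axial torque per unit mass of all forces other than the gravitomagnetic one. On any trajectory, $d(h-\mu\Phi)/dt=\tau$.

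Multiply this by $g=\sin^2(\pi t/\mathcal T)\sin2u$ and integrate by parts over a span $\mathcal T$:

$$
\hat\mu\equiv\frac{\int\dot g\,h\,dt}{\int\dot g\,\Phi\,dt}
=\mu-\frac{\int g\,\tau\,dt}{\int\dot g\,\Phi\,dt}.\tag{11}
$$

To first order in the perturbations, $\Gamma$ is the average of $h$ over $\Omega$, so (11) is the finite-span form of our observable. For an axisymmetric potential $\tau=0$, and (11) is unbiased without assumption (Q).

**Result 2.** *Take as reference a precessing ellipse of small eccentricity, with $s\neq0$ and rates independent as in* (Q). *To first order in the force, the bias in* (11) *tends to zero as $\mathcal T\to\infty$ for:*

1. *any bounded, piecewise continuous force depending only on $\mathbf x$ and $\phi$, conservative or not;*
2. *any drag $-k(\mathbf x,\phi)\,|\mathbf v-\mathbf v_a|\,(\mathbf v-\mathbf v_a)$, with $k$ and $\mathbf v_a(\mathbf x,\phi)$ continuous and the air moving along parallels.*

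*Proof.* In case 2,

$$
\tau=-k\,(v^2-2v_ah/\rho+v_a^2)^{1/2}\,(h-\rho v_a).
$$

On the reference orbit $h$ is constant and $v$ depends only on $r$. In both cases, therefore, $\tau$ depends only on $\mathbf x$ and $\phi$.

By equidistribution, the limiting bias is proportional to the average of $\tau\sin2u$ over all the angles. After averaging over $\Omega$ and $\phi$, the torque depends only on $r$ and $z$. The map $(u,\mathcal M)\to(\pi-u,-\mathcal M)$ preserves $r$ and $z$ and reverses $\sin2u$. The average is thus zero. ∎

Case 1 covers direct sunlight with eclipses, albedo and planetary infrared radiation on a sphere. Thermal lag, lift, meridional winds and manoeuvres are not covered.

On a finite span, a harmonic of $\tau\sin2u$ that completes $N>1$ cycles contributes at most $1/[\pi N(N^2-1)]$ times its amplitude to the weighted mean. This follows from the Fourier transform of the window $\sin^2(\pi t/\mathcal T)$.

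## 3 The signal that Newtonian gravity cannot imitate

Within the linear theory (5), compare an orbit perturbed by the Lense-Thirring force, with $\mu=1$, to one perturbed by a finite sum of exterior zonal harmonics. Let $d$ be the infimum of their long-time root-mean-square (RMS) separation, over all such sums and all initial conditions.

**Result 3.** *For $0<|\gamma|<1$,*

$$
d=\frac{\ell\,s^2}{4\sqrt{(1+\gamma^2)\,\kappa(q)}},\qquad q=\frac{s^2}{1+\gamma^2},\tag{12}
$$

*where*

$$
\kappa(q)=b_1-\cfrac{q^2/4}{b_2-\cfrac{q^2/4}{b_3-\cdots}},\qquad b_k=1+\frac1{k^2}.\tag{13}
$$

*Moreover $3/[2(\pi^2-9)]\le\kappa\le2$, and as $i\to90^\circ$,*

$$
d\to\ell\,\sqrt{\frac{\pi^2-9}{24}}=0.190\,\ell .\tag{14}
$$

*Proof.* Angle brackets denote averages over $u$.

*Lower bound.* The separation $\mathbf y$ solves (5) with force $\mathbf f^{\rm LT}-\mathbf f^V$, which is a trigonometric polynomial. Its RMS is finite only if secular terms are absent, and then $\mathbf y$ is $2\pi$-periodic. It obeys (8) with $\mu=1$.

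For a weight $w=\sum_{k\ge1}w_k\cos2ku$ with $w_1=1$, define

$$
\mathbf W[w]=\big(2\gamma w,\ -\gamma w',\ s(w'\cos u-2w\sin u)\big),\qquad Q[w]=\langle|\mathbf W|^2\rangle .
$$

Integration by parts and (8) give

$$
\langle\mathbf W\cdot\mathbf y\rangle=\langle wH[\mathbf y]\rangle=\tfrac14\varepsilon s^2.\tag{15}
$$

By the Cauchy-Schwarz inequality, the RMS of $\mathbf y$ is at least $\varepsilon s^2/(4\sqrt Q)$.

Put $e_k=(k+1)w_k+kw_{k+1}$. The third component of $\mathbf W$ is $-s\sum e_k\sin(2k+1)u$. With $t_k=kw_k$,

$$
Q=2\gamma^2\sum(1+k^2)w_k^2+\tfrac12s^2\sum e_k^2
=(1+\gamma^2)\Big[\sum b_kt_k^2+q\sum t_kt_{k+1}\Big].\tag{16}
$$

Minimise the bracket over $t_2,\dots,t_K$, with the later terms zero, by completing squares from $t_K$ downwards. This gives the convergents of (13). Hence the minimum of $Q$ is $Q_*=(1+\gamma^2)\kappa$, which proves the lower bound.

*A density lemma.* We claim that the pairs $(-(l+1)P_l,\ P_l')$ with $l\ge2$ span a dense subspace of $C[-s,s]^2$. Here $P_l$ is the Legendre polynomial. These pairs are the values of $(V_r,V_p)$ at $r=1$ for $V=r^{-l-1}P_l(p)$.

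Suppose that measures $m_1,m_2$ on $[-s,s]$ annihilate them all. Define

$$
\Theta(V)=\int\overline{V_r}\,dm_1+\int\overline{V_p}\,dm_2 ,
$$

where the bar is the longitude average at $r=1$. Let $\Psi(\mathbf x')=\Theta(|\mathbf x-\mathbf x'|^{-1})$. This function is harmonic off the band $\{r=1,\ |p|\le s\}$ and vanishes at infinity.

For $|\mathbf x'|<1$, its Legendre expansion contains only degrees 0 and 1, so it is a polynomial there. Because $s<1$, the complement of the band is connected through the polar caps. By analytic continuation, $\Psi$ equals that polynomial throughout the complement, and so it vanishes.

The interior and exterior expansions now give $\Theta(r^{-l-1}P_l)=\Theta(r^lP_l)=0$ for every $l\ge0$. Subtracting, $\int P_l\,dm_1=0$, and then $\int P_l'\,dm_2=0$. By the Weierstrass theorem both measures vanish, and the Hahn-Banach theorem proves the claim.

*Upper bound.* For $q<1$, the form (16) is equivalent to the squared $H^1$ norm, so a minimiser $w_*$ exists. Its Euler-Lagrange equation is

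$$
H[\mathbf W[w_*]]=-\big((\gamma^2+s^2\cos^2u)\,w_*'\big)'+2(1+\gamma^2)w_*=2Q_*\cos2u+\text{constant}.
$$

The leading coefficient is at least $\gamma^2>0$, so $w_*$ is smooth. The displacement $\mathbf y_*=\varepsilon s^2\,\mathbf W[w_*]/(4Q_*)$ satisfies (8) and attains the lower bound.

Let $\mathbf f_*$ be the force that produces $\mathbf y_*$ in (5), and put $\mathbf G=\mathbf f^{\rm LT}-\mathbf f_*$. By (6), $\gamma G_T=s\cos u\,G_N$. Also $G_R$ is a series in $\cos2ku$, and $G_N$ is a series in $\sin(2k+1)u$. Therefore

$$
\mathbf G=\big(B_1(p),\ s\cos u\,B_2(p),\ \gamma B_2(p)\big),
$$

with $B_1$ even and $B_2$ odd, both continuous. By the lemma, some $\mathbf f^V$ approximates $\mathbf G$ uniformly as closely as we wish. By parity, even degrees suffice.

The small remainder $\mathbf G-\mathbf f^V$ contains only the harmonics $\cos2ku$, $\sin2ku$ and $\sin(2k+1)u$ in its three respective components. The only resonant term is $\sin u$ in the third. The quadrupole gives $f_N=-3J\gamma s\sin u$ with $\gamma s\neq0$, so a proportionally small change of $J_2$ removes that term.

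The rest has a periodic response whose RMS is at most a constant times that of the force. Indeed, a constant $f_R$ gives $\xi=-f_R/3$. The in-plane determinant at an even harmonic $j\ge2$ is $j^2(j^2-1)$. The cross-track divisor at an odd harmonic $j\ge3$ is $1-j^2$. Separations arbitrarily close to $\mathbf y_*$ are thus realised, which proves (12).

*The polar limit.* The choice $w=\cos2u$ gives $\kappa\le2$. The signs of the $t_k$ may be taken to alternate, so $\kappa$ is non-increasing in $q$. Being also an infimum of affine functions of $q$, it tends to $\kappa(1)$ as $q\to1$.

At $q=1$, (16) reads $Q=\frac12\sum e_k^2$. For finite sequences, the only constraint on the $e_k$ is the telescoping identity $\sum(-1)^{k-1}e_k/[k(k+1)]=w_1=1$. Since $\sum k^{-2}(k+1)^{-2}=(\pi^2-9)/3$, the Cauchy-Schwarz inequality and its equality case give $\kappa(1)=3/[2(\pi^2-9)]$. This proves (14). ∎

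Suppose now that position errors have RMS $\Delta$ and arbitrary form. Values of $\mu$ differing by less than $2\Delta/d$ can produce identical data. No analysis that leaves the zonals free can therefore guarantee an error below $\Delta/d$.

Bounded errors do not affect secular rates in the long run. Hence, by (15), the weight $w_*$ attains this limit. Formula (9) corresponds to $w=\cos2u$, and it retains a fraction $\sqrt{\kappa/2}>0.92$ of the optimal sensitivity. Prior bounds on the zonals can increase the usable signal; (12) is what remains without them.

## 4 The interpretation of the tracking data

Table 1 gives the relevant scales for the radius and inclination of MGS. It also gives them for the same radius at $74^\circ$, the inclination of the ExoMars Trace Gas Orbiter, which is not Sun-synchronous.

**Table 1.** Circular orbits with $n=8.86\times10^{-4}$ s$^{-1}$. The values of $a$ and $\lambda$ are those of Iorio (2006).

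| $a$ (km) | $i$ (deg) | $\lambda$ (mas yr$^{-1}$) | $\ell$ (μm) | $\kappa$ | $d$ (μm) |
|---|---|---|---|---|---|
| 3792.42 | 92.86 | 33.8 | 22.2 | 1.73 | 4.2 |
| 3792.42 | 74 | 33.8 | 22.2 | 1.82 | 3.7 |

### 4.1 One line of sight

Tracking from the Earth measures only one component of the motion. For the planet's own field this is enough. Let $\theta$ be the rotation angle of Mars. Let the field be attached to the planet, with any quasi-periodic seasonal changes.

**Result 4.** *Suppose that* (Q) *holds, and that in the rotating frame the orbit depends on $\Omega$ and $\theta$ only through $\Omega-\theta$. Then its projection on one fixed direction, of declination $\delta$ with $\sin2\delta\ne0$, determines every amplitude in* (4).

*Proof.* Let $\vartheta$ list $\Omega-\theta$, $u$, $\mathcal M$ and the seasonal angles. Then $Z=x+\mathrm iy$ has frequencies $\dot\theta+j\cdot\dot\vartheta$, and $z$ has frequencies $j\cdot\dot\vartheta$. For right ascension $\alpha$, the projection is

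$$
\tfrac12\cos\delta\,\big(Ze^{-\mathrm i\alpha}+\bar Ze^{\mathrm i\alpha}\big)+z\sin\delta .
$$

By rational independence, the three terms have no frequency in common. Each spectral line therefore gives one amplitude, multiplied by a known non-zero factor. ∎

For a nearly circular orbit, let $Z_k$ be the amplitude of $e^{\mathrm i(\Omega+ku)}$ in $Z$. The dominant amplitudes are $Z_{\pm1}=a(1\pm\gamma)/2$. To first order, (4) becomes

$$
\mu\lambda=\dot\Omega+2n\,\mathrm{Re}\left(\frac{Z_3}{Z_{-1}}-\frac{Z_{-3}}{Z_1}\right),\tag{17}
$$

which is (9) in another form. The test thus rests on two lines in the tracking record, at the frequencies $3\nu\pm\dot\Omega$.

Take range samples at intervals $\Delta t$ over a span $\mathcal T$, with independent errors of standard deviation $\sigma$. The in-phase amplitude of a resolved line has variance $2\sigma^2\Delta t/\mathcal T$. Errors in the other amplitudes enter (4) multiplied by small quantities. The error in $\dot\Omega$ matters less by a factor of order $1/(n\mathcal T)$. Propagating the errors of the two lines through (17) gives

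$$
\sigma_\mu=\frac{8\sqrt{1+\gamma^2}}{s^2\cos\delta}\;\frac{\sigma}{\ell}\,\sqrt{\frac{\Delta t}{\mathcal T}} .\tag{18}
$$

For $i=74^\circ$, $\delta=25^\circ$, $\sigma=1$ mm, $\Delta t=1$ s and five years of data, $\sigma_\mu=3.6\%$. The node completes about 14 cycles in that time, so the two lines are resolved.

For Doppler data, replace $\sigma$ by the velocity noise divided by $3n$. The best links reviewed by Asmar et al. (2005) do better than 1 μm s$^{-1}$ at 1000 s. White noise at that level gives $\sigma_\mu\approx40\%$, and 6% requires 0.14 μm s$^{-1}$.

These figures are statistical floors and do not form a mission error budget. They assume continuous tracking along a fixed direction. At the 3% level, coherent measurement errors must stay below about 0.2 μm in the two lines. They must also stay below a millimetre in $Z_{\pm1}$, which carry the inclination. Finally, forces not attached to the planet can overlap these lines in a one-dimensional record. They must then be modelled, or removed by Results 1 and 2 with three-dimensional tracking.

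### 4.2 The case of MGS

For MGS, (10) shows that a change

$$
\delta J_2=\frac{2\varepsilon}{3|\gamma|}\left(\frac a{R_M}\right)^2\approx1.0\times10^{-10}
$$

reproduces the whole relativistic drift. The periodic terms (10), together with a constant radial offset of about $a\,\delta J/4$, leave an RMS separation of 0.1 mm. Freeing all the zonals lowers it to 4.2 μm. Metre-level overlaps cannot resolve either difference.

There is a second obstacle, which better tracking would not remove. MGS was Sun-synchronous, so its node rate equalled a forcing frequency and (Q) fails. Resonant tides are a known hazard for polar orbits (Iorio 2004). Here the degeneracy is complete.

Let $N$ be the coordinate along the orbit normal, and $Y$ the in-plane coordinate perpendicular to the line of nodes. In units $a=n=1$, consider the exterior harmonic potential

$$
V=\frac{2\varepsilon s\,YN}{r^5}-\frac{\varepsilon\gamma}{r}.\tag{19}
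$$

On the circular orbit, $r=1$, $N=0$ and $Y=\sin u$. Hence $\nabla V=\varepsilon(\gamma,0,2s\sin u)$, which equals $\mathbf f^{\rm LT}$ at every point of the orbit.

The second term of (19) is a change of $GM$ by three parts in $10^{13}$. The first turns with the node, so for MGS it is fixed relative to the mean Sun. It is essentially a diurnal tide of degree 2 and order 1, with unnormalised coefficient

$$
C_{21}=\tfrac23\,\varepsilon\,(a/R_M)^2=4.9\times10^{-12}.
$$

On a rigid planet, this is produced by a surface layer of density $5MC_{21}P_{21}/(4\pi R_M^2)$, where $P_{21}$ has maximum $3/2$. The corresponding pressure amplitude is 0.6 Pa, a thousandth of the mean surface pressure. A test with one Sun-synchronous orbiter therefore needs independent knowledge of this tide to well below that level. The independence of the rates in (Q) cannot be dropped.

## 5 Conclusions

A single non-resonant orbit determines the gravitomagnetic field of Mars through the exact formula (4). The Newtonian field, which has limited earlier proposals, drops out entirely. Radiation pressure and drag on a sphere drop out to first order.

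The signal available without a gravity model is given by (12). It is a few micrometres rather than 1.5 m, and in the linear theory no other observable exceeds the sensitivity of (9) by more than 8%.

MGS lacked both the precision and the orbit for this test, and Odyssey and Mars Reconnaissance Orbiter are also Sun-synchronous. A suitable experiment would use an orbit whose node circulates relative to the Sun, with tracking near the millimetre level. The next step is a simulation with the real Earth-Mars geometry, occultations and spacecraft properties, to find how closely the floor (18) can be approached.
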